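\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A short proof of the generation of singularities]{A short proof of the generation of singularities for Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Albano, Cannarsa and Sinestrari, the proximal subdifferential of the initial datum decides whether a convex Hamilton-Jacobi equation has a classical characteristic leaving a given point and, for quadratic Hamiltonians, whether all characteristics leaving that point are singular. We give short local proofs of these theorems and of their companion results. An explicit barrier and one elementary inequality replace the regularity theory of the fundamental solution and the global propagation theorems used in the original arguments.
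\end{abstract}

\maketitle

\section{Introduction and description of the results}

Given an open set $\Omega\subset\R^n$ and $T>0$, we consider the Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
\partial_tu+H(t,x,D_xu)=0 &\text{in } ]0,T[\times\Omega,\\
u(0,\cdot)=u_0 &\text{in }\Omega,
\end{cases}
\end{equation}
under two hypotheses.\medskip

\noindent{\bf (H)} $H\in C^2([0,T]\times\Omega\times\R^n)$, and $H_{pp}>0$ everywhere.\smallskip

\noindent{\bf (U$_0$)} $u_0\in{\rm Lip}_{loc}(\Omega)$.\medskip

Throughout, $u$ is a viscosity solution in ${\rm Lip}_{loc}([0,T[\times\Omega)$, the class used in \cite{ACS} (see also Remark \ref{lip}). No condition is imposed on $\partial\Omega$. The points of $]0,T[\times\Omega$ at which $u$ is not differentiable are called {\em singular}. They form a set $\Sigma$, whose closure in $[0,T[\times\Omega$ we denote by $\overline\Sigma$.

Albano and Cannarsa \cite{AC} showed that a singularity present at a positive time propagates, at least for a short time, along a generalized characteristic; see also \cite{Y,CY}. At the initial time, where $u$ need not be semiconcave, one is led to ask:\medskip

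{\bf (Q):} which points $y_0\in\Omega$ emit singular characteristics?\medskip

The answer of Albano, Cannarsa and Sinestrari \cite{ACS} involves the proximal subdifferential $D^-_{pr}u_0(y_0)$, and has two main parts. First, the elements of this set correspond one-to-one to the classical characteristics leaving $(0,y_0)$. Second, if $H$ is quadratic in $p$, the set is empty exactly when every generalized characteristic leaving $(0,y_0)$ is singular at all positive times. For general $H$ they also show that $u$ is regular near $(0,y_0)$ if $u_0$ is semiconvex near $y_0$, and that otherwise $y_0$ emits a characteristic contained in $\overline\Sigma$.

Their proofs extend the data to a Tonelli problem on $\R^n$ and rely on four substantial results: the short-time regularity and convexity of the fundamental solution \cite{B,CC}, the preservation of semiconvexity \cite{B}, the global propagation of $\overline\Sigma$ \cite{A1}, and the global propagation of $\Sigma$ for quadratic Hamiltonians \cite{A2}. The last is the most delicate. It follows earlier work on eikonal equations \cite{ACNS,CMS} and is based on a differential inequality for an approximate energy along an approximate flow. Albano, Cannarsa, Cheng and Mendico \cite[Section 4]{ACCM} have since pointed out that the proof in \cite{A2} is incomplete, and have returned to the question on the torus. Magnetic mechanical systems are treated in \cite{CCHWe1}, by reduction to the Riemannian case and regularization. The closest recent work on the first part is \cite{CCHWe2}. For semiconcave data on a closed manifold, it identifies cut points with points of empty proximal subdifferential, again using the fundamental solution, and proves that they propagate along generalized characteristics (see \cite{CCHWa} for the stationary case).

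Here we prove the theorems of \cite{ACS} without any of these results. We also need no representation formula, no approximation of $u$, and no uniqueness of generalized characteristics. Given a generalized characteristic $\gamma$ ending at time $b$, let $E(t)\ge0$ be the excess of its action over the increment of $u$ on $[t,b]$. We compare $\gamma$ with the tilted arcs $\gamma(r)+(b-r)w$. If $E(0)=0$, this gives a proximal subgradient of $u_0$ at once. If $H$ is quadratic, averaging over finitely many $w$ gives
\begin{equation}\label{nagumo}
-E'(t)\le\Big(\frac1{b-t}+N\Big)E(t).
\end{equation}
When $u$ is differentiable at $(b,\gamma(b))$ we have $E(t)=o(b-t)$, and \eqref{nagumo} forces $E\equiv0$, as in Nagumo's uniqueness criterion \cite{N}.

\begin{example}
Let $n=1$, $H=p^2/2$ and $u_0(x)=x^2/2-|x|$, so that $D^-_{pr}u_0(0)=\emptyset$. The solution
$$
u(t,x)=\frac{x^2-2|x|-t}{2(1+t)}
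$$
is singular along $\gamma\equiv0$, where
$$
E(t)=\frac{b-t}{2(1+t)(1+b)},\qquad -E'(t)=\Big(\frac1{b-t}+\frac1{1+t}\Big)E(t).
$$
The role of $N$ is played by the semiconcavity constant of $u(t,\cdot)$.
\end{example}

Several ingredients are old. The tilt is the usual variation for proving semiconcavity of value functions \cite{CS}. For quadratic $H$, the function $E'$ is the energy studied in \cite{CY,CMS,A2}, and identities like \eqref{defect} below appear in \cite{KS,CCHWa}. Our barrier is a quadratic verification function of the kind used for sufficient conditions in the calculus of variations \cite{CZ}; see \cite{CFS} for related results on the transport of proximal subgradients. The new step, to our knowledge, is the derivation and use of \eqref{nagumo}.

Section 2 contains the tilting inequality. The correspondence is proved in Section 3, the results on semiconvexity and $\overline\Sigma$ in Section 4, and the generation theorem in Section 5, which does not depend on Section 4. We quote the theorems of \cite{ACS} by their numbers in the arXiv version.

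\section{Preliminaries and the basic inequality}

A vector $p_0$ is a {\em proximal $K$-subgradient} of a function $f$ at $y$ if
$$
f(x)\ge f(y)+\langle p_0,x-y\rangle-\frac K2|x-y|^2
$$
for $x$ near $y$. The set $D^-_{pr}f(y)$ collects these vectors over all $K>0$. We write $D^+u$ for the superdifferential of $u$ and $D^+_xu$ for that of $u(t,\cdot)$.

The solution $u$ is locally semiconcave, with linear modulus, in $]0,T[\times\Omega$; see \cite[Chapters 5 and 6]{CS}. We use the following standard properties of such functions \cite[Section 3.3]{CS}.\medskip

\noindent{\bf (S1)} $u(X+Y)\le u(X)+\langle P,Y\rangle+C|Y|^2$ for $P\in D^+u(X)$ and small $Y$, uniformly for $X$ in a compact subset of $]0,T[\times\Omega$.\smallskip

\noindent{\bf (S2)} $D^+u(X)$ is the convex hull of the limits of gradients at points tending to $X$. It is nonempty, compact and upper semicontinuous in $X$, and it is a singleton exactly when $X\notin\Sigma$. Its projection on the space variables is $D_x^+u(X)$.\smallskip

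\noindent{\bf (S3)} A locally semiconcave and semiconvex function is $C^{1,1}_{loc}$.\medskip

By the equation, the limits of gradients at $(t,x)$ have the form $(-H(t,x,q),q)$. Let $\cR(t,x)$ be the set of these $q$, so that $D^+_xu=\co\cR$. Thus $(t,x)\notin\Sigma$ if and only if $D^+_xu(t,x)$ is a singleton. This holds, in particular, if $u(t,\cdot)$ has a proximal subgradient at $x$.

A {\em generalized characteristic} is a locally Lipschitz arc $\gamma$ in $\Omega$, defined on a subinterval of $[0,T[$, with
\begin{equation}\label{gc}
\dot\gamma(t)\in\co H_p\big(t,\gamma(t),D^+_xu(t,\gamma(t))\big)\quad\text{for a.e. }t.
\end{equation}
It is a {\em classical characteristic} if it is $C^1$ and $(t,\gamma(t))\notin\Sigma$ at all interior times. We call $\gamma:[t_0,\sigma[\to\Omega$ {\em maximal} if $\sigma=T$ or $\gamma(t)$ leaves every compact subset of $\Omega$ as $t\to\sigma$.

The right side of \eqref{gc} is upper semicontinuous, has compact convex values, and is locally bounded up to $t=0$. The Peano existence and compactness theory for such inclusions \cite[\S7]{F} therefore gives the following fact, which involves no information on singularities.\medskip

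\noindent{\bf (G)} A maximal generalized characteristic starts from every point of $[0,T[\times\Omega$. Any sequence of them whose starting points tend to $(0,y_0)$ has a subsequence converging, locally uniformly on $]0,\sigma[$, to a maximal one $\gamma:[0,\sigma[\to\Omega$ with $\gamma(0)=y_0$.\medskip

By (H), the map $(t,x,p)\mapsto(t,x,H_p(t,x,p))$ is a $C^1$ diffeomorphism onto a relatively open set $U\subset[0,T]\times\Omega\times\R^n$. On $U$ we define
$$
L(t,x,v)=\max_{p\in\R^n}\,[\langle p,v\rangle-H(t,x,p)].
$$
At $v=H_p(t,x,p)$ the maximum is attained at $p$, and $L_v=p$, $L_x=-H_x$, $L_t=-H_t$. Hence $L\in C^2(U)$. The $v$-sections of $U$ are convex, because $(t,x,v)\in U$ exactly when the strictly convex function $H(t,x,\cdot)-\langle\cdot,v\rangle$ tends to $+\infty$ at infinity.

Call a Lipschitz arc $\gamma:[a,b]\to\Omega$, with $0\le a<b<T$, {\em admissible} if $(t,\gamma,\dot\gamma)$ lies a.e.\ in a compact subset of $U$. Generalized characteristics are admissible. Indeed, if $\gamma$ takes values in a compact set $S\subset\Omega$ and $\ell$ bounds $D^+_xu$ on $]0,b]\times S$, we may use
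$$
Z=\big\{(t,x,v):\ 0\le t\le b,\ x\in S,\ v\in\co H_p\big(t,x,\overline{B_\ell(0)}\big)\big\}.
$$
For an admissible arc we set
$$
e(t)=L(t,\gamma(t),\dot\gamma(t))-\frac d{dt}u(t,\gamma(t)),\qquad E(t)=\int_t^be(r)\,dr .
$$
Let $t\in]a,b[$ be a time at which both derivatives exist. Apply (S1) to the increment of $u$ along $\gamma$ from $t$ to $t+h$, divide by $h$, and let $h\to0$ from either side. This gives
\begin{equation}\label{defect}
e(t)=L(t,\gamma,\dot\gamma)+H(t,\gamma,q)-\langle q,\dot\gamma\rangle
\quad\text{for every }q\in\cR(t,\gamma(t)).
\end{equation}
So $e\ge0$, and every admissible arc satisfies
\begin{equation}\label{dom}
u(b,\gamma(b))-u(a,\gamma(a))\le\int_a^bL(r,\gamma,\dot\gamma)\,dr .
\end{equation}
Along a generalized characteristic, \eqref{defect} also shows that $e(t)=0$ for a.e.\ $t$ such that $(t,\gamma(t))\notin\Sigma$.

The basic inequality has a sharper form under the following assumption, which will be needed only in Section 5.\medskip

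\noindent{\bf (H$^*$)} $H(t,x,p)=\frac12\langle A(t,x)p,p\rangle+V(t,x)$, where $A$ and $V$ are $C^2$ and $A$ is symmetric and positive definite.\medskip

\noindent In this case $L=\frac12\langle A^{-1}v,v\rangle-V$.

\begin{lemma}\label{tilt}
Let $\gamma:[a,b]\to S$ be a generalized characteristic, with $S\subset\Omega$ compact and $0\le a<b<T$. For $t\in[a,b[$ put $s=b-t$ and
$$
J_t(w)=\int_t^bL\big(r,\gamma(r)+(b-r)w,\dot\gamma(r)-w\big)\,dr .
$$
There are $C,\delta>0$, depending on $S$ and $b$ but not on $\gamma$ or $t$, such that
\begin{equation}\label{basic}
u(t,\gamma(t)+sw)-u(t,\gamma(t))\ge-E(t)-\langle DJ_t(0),w\rangle-\frac s2\,Q_t(w)
\end{equation}
for $|w|\le\delta$, with $Q_t(w)=C|w|^2$. Under {\rm (H$^*$)} one may also take
$$
Q_t(w)=(1+Cs)\langle A(t,\gamma(t))^{-1}w,w\rangle .
$$
In particular, if $E(t)=0$, then $-DJ_t(0)/s$ is a proximal $(C/s)$-subgradient of $u(t,\cdot)$ at $\gamma(t)$.
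\end{lemma}

\begin{proof}
For $\delta$ small, the argument of $L$ stays in a fixed compact neighbourhood of $Z$ in $U$. The tilted arc is thus admissible, and it ends at $\gamma(b)$. By \eqref{dom} and the definition of $E$,
\begin{align*}
u(b,\gamma(b))-u(t,\gamma(t)+sw)&\le J_t(w),\\
u(b,\gamma(b))-u(t,\gamma(t))&=J_t(0)-E(t).
\end{align*}
After subtracting, it remains to estimate $J_t(w)-J_t(0)$ by Taylor's formula. Each differentiation in $x$ brings a factor $b-r\le s$, so
$$
D^2J_t(w)=\int_t^bL_{vv}\big(r,\gamma(r)+(b-r)w,\dot\gamma(r)-w\big)\,dr+O(s^2).
$$
This is $O(s)$, which gives the first form of $Q_t$. Under (H$^*$) the integrand is $A^{-1}$ evaluated within distance $O(s)$ of $(t,\gamma(t))$. Hence $D^2J_t(w)=sA(t,\gamma(t))^{-1}+O(s^2)$, which gives the second.
\end{proof}

Suppose now that $a>0$. For $q\in D^+_xu(t,\gamma(t))$, property (S1) bounds the left side of \eqref{basic} above by $s\langle q,w\rangle+Cs^2|w|^2$. The last term can be absorbed in either form of $\frac s2Q_t(w)$. With new constants $C,\delta$, which depend also on $a$, we obtain
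\begin{equation}\label{key}
E(t)+\langle DJ_t(0)+sq,w\rangle+\frac s2\,Q_t(w)\ge0
\end{equation}
for all $t\in[a,b[$, $q\in D^+_xu(t,\gamma(t))$ and $|w|\le\delta$.

\begin{remark}\label{lip}
Lipschitz continuity up to $t=0$ is assumed in \cite[Theorem 2]{ACS} and used in the later proofs there. It is automatic for a continuous solution which is locally semiconcave for $t>0$, by the usual doubling argument, which we include for completeness. Let $\ell$ be a Lipschitz constant of $u_0$ on $B=\overline{B_{3\rho}(y_0)}\subset\Omega$. Take $g$ smooth and nondecreasing, with $g'$ bounded, $g=0$ on $]-\infty,2\rho]$, and $g(3\rho)$ larger than the oscillation of $u$ on $[0,T/2]\times B$. Let $C$ be a Lipschitz constant of $H$ for $x\in B$ and $|p|\le\ell+1+\sup g'$. Put $\tau=\min\{T/2,1/C,\rho/C\}$ and
$$
\psi=(\ell+Ct)|x-y|+g(|x-y_0|+Ct)+g(|y-y_0|+Ct)+\frac{\varepsilon}{\tau-t}.
$$
At a positive maximum of $u(t,x)-u(t,y)-\psi$ on $[0,\tau[\times B\times B$ we would have $t>0$, $x\ne y$ and $x,y\notin\partial B$. Then $u(t,\cdot)$ has a proximal subgradient at $y$, so $u$ is differentiable at $(t,y)$. The equation there and the subsolution inequality at $(t,x)$ give the contradiction
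$$
\psi_t\le H(t,y,-\psi_y)-H(t,x,\psi_x)\le\psi_t-\varepsilon(\tau-t)^{-2}.
$$
Letting $\varepsilon\to0$ bounds $D_xu$ on $]0,\tau[\times B_\rho(y_0)$, and the equation bounds $\partial_tu$.
\end{remark}

\section{Proximal subgradients and classical characteristics}

We first show that a paraboloid touching $u_0$ from below can be carried along the Hamiltonian system
\begin{equation}\label{ham}
\dot\xi=H_p(t,\xi,p),\qquad \dot p=-H_x(t,\xi,p).
\end{equation}
The uniformity of the constants will matter only in Section 4.

\begin{lemma}\label{barrier}
Given $B=\overline{B_\rho(y_0)}\subset\Omega$ and $K>0$, there are $\tau,C_0>0$ with the following property. Suppose that $|y-y_0|\le\rho/2$ and
\begin{equation}\label{sub}
u_0(x)\ge u_0(y)+\langle p_0,x-y\rangle-\frac K2|x-y|^2\quad\text{for all }x\in B.
\end{equation}
Let $(\xi,p)$ solve \eqref{ham} with initial value $(y,p_0)$. Then $\xi$ is a classical characteristic on $[0,\tau]$, with $|\xi-y|\le\rho/8$. Moreover $u$, as a function of $(t,x)$, has a proximal $C_0$-subgradient at $(t,\xi(t))$ for $0<t<\tau$.
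\end{lemma}

\begin{proof}
All constants below are independent of $(y,p_0)$. By \eqref{sub}, $|p_0|$ is at most the Lipschitz constant $\ell$ of $u_0$ on $B$. So for small $\tau\in]0,T[$ the solution exists on $[0,\tau]$, with $|\xi-y|\le\rho/8$ and $|p|\le\ell+1$. Put $z=x-\xi(t)$ and $k(t)=K+1+Mt$, with $M>0$ to be chosen, and define
$$
\varphi(t,x)=u_0(y)+\int_0^tL(r,\xi,\dot\xi)\,dr+\langle p(t),z\rangle-\frac{k(t)}2|z|^2 .
$$
Using \eqref{ham} and $L=\langle p,\dot\xi\rangle-H$, we find
\begin{multline*}
\partial_t\varphi+H(t,x,D_x\varphi)\\
=\big[H(t,\xi+z,p-kz)-H-\langle H_x,z\rangle+\langle H_p,kz\rangle\big]-\frac M2|z|^2,
\end{multline*}
where the omitted arguments are $(t,\xi,p)$. The bracket is a Taylor remainder, at most $C|z|^2$ for $x\in B$ and $0\le k\le K+2$. We take $M=2C$ and $\tau\le1/M$. Then $\varphi$ is a classical subsolution in $[0,\tau]\times B$.

By \eqref{sub}, $u_0(x)-\varphi(0,x)\ge\frac12|x-y|^2$ on $B$, and this is at least $\rho^2/8$ on $\partial B$. Since $u-\varphi$ has a uniform Lipschitz bound, we can reduce $\tau$ so that $u\ge\varphi$ on $[0,\tau]\times\partial B$. It follows that $u\ge\varphi$ in $[0,\tau[\times B$. Otherwise, for small $\varepsilon>0$, the function $u-\varphi+\varepsilon/(\tau-t)$ would have a negative minimum at an interior point, where the supersolution inequality would give $\partial_t\varphi+H(t,x,D_x\varphi)\ge\varepsilon(\tau-t)^{-2}>0$.

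On the other hand, $u(t,\xi(t))\le\varphi(t,\xi(t))$ by \eqref{dom}. So $\varphi$ touches $u$ from below along $\xi$. For $0<t<\tau$, therefore, $u$ is differentiable at $(t,\xi(t))$ with $D_xu=p(t)$, and $\xi$ is a classical characteristic. Finally, $\varphi$ is $C^2$ with uniformly bounded second derivatives, which gives $C_0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{ACS}}]\label{corr}
Assume {\rm (H)} and {\rm (U$_0$)}, and let $y_0\in\Omega$.\\
{\bf (i)} If $p_0\in D^-_{pr}u_0(y_0)$ and $(\xi,p)$ solves \eqref{ham} with initial value $(y_0,p_0)$, then $\xi$ is a classical characteristic on some interval $[0,\tau]$, $\tau>0$.\\
{\bf (ii)} Every classical characteristic $\xi:[0,b]\to\Omega$ with $\xi(0)=y_0$ is the first component of such a solution, for exactly one $p_0\in D^-_{pr}u_0(y_0)$.
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{barrier} with $y=y_0$ and $\rho$ small.

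In (ii) we have $E\equiv0$ along $\xi$. By \eqref{dom}, $\xi$ minimizes the action among admissible arcs with the same endpoints. The Euler--Lagrange equation says that $p=L_v(t,\xi,\dot\xi)$ is $C^1$ with $\dot p=L_x(t,\xi,\dot\xi)$, which is \eqref{ham}. It also gives
$$
DJ_0(0)=\int_0^b\big[(b-r)\dot p(r)-p(r)\big]\,dr=-b\,p(0),
$$
so $p(0)\in D^-_{pr}u_0(y_0)$ by Lemma \ref{tilt}. Since $H_p(0,y_0,\cdot)$ is injective, $\dot\xi(0)$ determines $p_0$.
\end{proof}

\section{Local regularity and weakly singular characteristics}

We need an elementary fact: if a continuous function $f$ has a proximal $K$-subgradient at every point of a convex set, then $g=f+\frac K2|\cdot|^2$ is convex there. Indeed, suppose that $g$ exceeds its chord on some segment, and take the first point where the excess is largest. Since $g$ has a local affine support there, the excess is constant nearby, a contradiction.

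\begin{theorem}[{\cite[Theorem 3]{ACS}}]\label{reg}
Assume {\rm (H)} and {\rm (U$_0$)}. For $y_0\in\Omega$, each of the following conditions implies the others.\\
{\bf (i)} For some $K>0$, $u_0$ has a proximal $K$-subgradient at every point near $y_0$.\\
{\bf (ii)} $u\in C^{1,1}_{loc}(]0,t_0]\times B_R(y_0))$ for some $t_0,R>0$.\\
{\bf (iii)} $(0,y_0)\notin\overline\Sigma$.
\end{theorem}

\begin{proof}
Assume (i) on $B=\overline{B_\rho(y_0)}\subset\Omega$, and let $\ell$ be the Lipschitz constant of $u_0$ on $B$. Increasing $K$, we may suppose that $K\ge16\ell/\rho$ and that $u_0+\frac K2|\cdot|^2$ is strictly convex on $B$. For $w\in B'=\overline{B_{3\rho/8}(y_0)}$, the function $u_0+\frac K2|\cdot-w|^2$ has a unique minimum point $y$ in $B$, which therefore depends continuously on $w$. Comparison with the value at $w$ gives $|y-w|\le2\ell/K\le\rho/8$. Minimality is exactly \eqref{sub} with $p_0=K(w-y)$.

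Let $\xi_w$ be the characteristic given by Lemma \ref{barrier}, so that $|\xi_w(t)-w|\le\rho/4$. For $(t,x)\in]0,\tau[\times B_{\rho/8}(y_0)$, the continuous map $w\mapsto x+w-\xi_w(t)$ sends $B'$ into itself. By Brouwer's theorem, $x=\xi_w(t)$ for some $w$. Thus $u$ has a proximal $C_0$-subgradient at every point of this cylinder. It is semiconvex there, and (S3) gives (ii).

Clearly (ii) implies (iii). Assume (iii), and choose a closed ball $S\subset\Omega$ centred at $y_0$ and $b\in]0,T[$ such that $]0,b]\times S$ does not meet $\Sigma$. By (G) and the local bound on speeds, we can reduce $b$ so that every $y$ near $y_0$ is the starting point of a generalized characteristic $[0,b]\to S$. Along it $E\equiv0$. Lemma \ref{tilt} gives a proximal $(C/b)$-subgradient of $u_0$ at $y$, with $C$ independent of $y$.
\end{proof}

The next lemma is known in stronger forms \cite{CCHWa,CCHWe2} for Tonelli Hamiltonians on closed manifolds, and goes back in substance to \cite{A1}. Here it follows directly from \eqref{key}.

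\begin{lemma}\label{closure}
Let $\gamma:[a,b]\to\Omega$ be a generalized characteristic, with $0<a<b<T$. If $(a,\gamma(a))\in\Sigma$, then $(b,\gamma(b))\in\overline\Sigma$.
\end{lemma}

\begin{proof}
Let $d(t)=\diam D^+_xu(t,\gamma(t))$, and choose $q,q'$ in this set with $|q'-q|=d(t)$. Add the inequalities \eqref{key} for $(q,w)$ and $(q',-w)$, where $w=\theta(q'-q)$. The terms containing $DJ_t(0)$ cancel, and for a small fixed $\theta>0$ we get
\begin{equation}\label{diam}
2E(t)\ge s(\theta-C\theta^2)\,d(t)^2\ge\frac\theta2(b-t)\,d(t)^2,\qquad a\le t<b.
\end{equation}
By \eqref{defect}, $e(t)$ is the remainder, at $\dot\gamma(t)$, of the first order Taylor expansion of $L(t,\gamma(t),\cdot)$ about $v=H_p(t,\gamma(t),q)$, for any $q\in\cR(t,\gamma(t))$. Since $|\dot\gamma(t)-v|\le Cd(t)$ by \eqref{gc}, we have $e\le Cd^2$ a.e.

If $(b,\gamma(b))\notin\overline\Sigma$, then $E(c)=0$ for some $c\in]a,b[$. The two estimates give $-E'\le C'E$ a.e.\ on $[a,c]$, so $E(a)=0$ by Gronwall's lemma. Then $d(a)=0$ by \eqref{diam}, that is, $(a,\gamma(a))\notin\Sigma$.
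\end{proof}

\begin{theorem}[{\cite[Theorem 4]{ACS}}]
Assume {\rm (H)} and {\rm (U$_0$)}. Condition {\rm (i)} of Theorem \ref{reg} fails at $y_0$ if and only if some maximal generalized characteristic starting at $(0,y_0)$ has its graph in $\overline\Sigma$.
\end{theorem}

\begin{proof}
By Theorem \ref{reg}, the condition fails exactly when $(0,y_0)\in\overline\Sigma$. This proves the ``if'' part. Conversely, take singular points tending to $(0,y_0)$ and a maximal generalized characteristic from each of them. Their graphs lie in $\overline\Sigma$ by Lemma \ref{closure}, and so does the graph of the limit provided by (G).
\end{proof}

\section{Generation of singularities for quadratic Hamiltonians}

In the proof of Lemma \ref{closure}, the function $E$ vanished near the final time. Under (H$^*$), the sharp form of \eqref{key} allows us to start from differentiability at the endpoint alone.

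\begin{proposition}\label{back}
Assume {\rm (H$^*$)} and {\rm (U$_0$)}. Let $\gamma:[t_0,b]\to\Omega$ be a generalized characteristic, with $0\le t_0<b<T$. If $u$ is differentiable at $(b,\gamma(b))$, then $u(t_0,\cdot)$ has a proximal subgradient at $\gamma(t_0)$.
\end{proposition}

\begin{proof}
By Lemma \ref{tilt} and the continuity of $E$, it suffices to prove that $E(a)=0$ for every $a\in]t_0,b[$. Fix $a$, and let $C,\delta$ be the constants in \eqref{key} on $[a,b]$, for the second form of $Q_t$. Write $A=A(t,\gamma(t))$, $s=b-t$ and $d(t)=\diam D^+_xu(t,\gamma(t))$. By (S2), $d$ is bounded and $d(t)\to0$ as $t\to b$. We can therefore choose $N\ge C$ such that
\begin{equation}\label{N}
\|A\|\,d(t)\le\delta(1+Ns)\quad\text{for all }t\in[a,b[.
\end{equation}

For a.e.\ $t$, the inclusion \eqref{gc} reads $\dot\gamma(t)=Ap$, where $p=\sum_i\lambda_iq_i$ is a finite convex combination of vectors $q_i\in\cR(t,\gamma(t))$. Then \eqref{defect} becomes
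\begin{equation}\label{var}
2e(t)=\langle A(p-q_i),p-q_i\rangle\quad\text{for every }i.
\end{equation}
In particular $2e\le\|A\|d^2$, so $E(t)=o(b-t)$ as $t\to b$.

Put $\theta=1/(1+Ns)$ and $w_i=\theta A(p-q_i)$. By \eqref{N}, $|w_i|\le\delta$. Moreover $\sum_i\lambda_iw_i=0$, and \eqref{var} gives
$$
\sum_i\lambda_i\langle q_i,w_i\rangle=\sum_i\lambda_i\langle q_i-p,w_i\rangle=-2\theta e(t),
\qquad \langle A^{-1}w_i,w_i\rangle=2\theta^2e(t).
$$
Apply \eqref{key} to each pair $(q_i,w_i)$ and average with weights $\lambda_i$. The term containing $DJ_t(0)$ disappears, leaving
$$
E(t)\ge s\big[2\theta-(1+Cs)\theta^2\big]e(t)\ge s\theta\,e(t).
$$
Since $e=-E'$, this is \eqref{nagumo}. It says that the locally Lipschitz function
$$
t\mapsto\exp(Nt)\,\frac{E(t)}{b-t}
$$
is nondecreasing on $[a,b[$. This function is nonnegative and tends to $0$ as $t\to b$. Hence $E(a)=0$.
\end{proof}

For $t_0>0$, the conclusion implies $(t_0,\gamma(t_0))\notin\Sigma$. So the proposition also proves the forward invariance of $\Sigma$ that \cite{ACS} takes from \cite{A2}. The case $t_0=0$ gives the generation theorem.

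\begin{theorem}[{\cite[Theorems 6 and 7]{ACS}}]\label{main}
Assume {\rm (H$^*$)} and {\rm (U$_0$)}. For $y_0\in\Omega$, the following two conditions are equivalent.\\
{\bf (i)} $D^-_{pr}u_0(y_0)=\emptyset$.\\
{\bf (ii)} Every generalized characteristic $\gamma$ with $\gamma(0)=y_0$ satisfies $(t,\gamma(t))\in\Sigma$ for all $t>0$ in its domain.\\
When they hold, there is a maximal generalized characteristic starting at $(0,y_0)$ which is singular at every positive time.
\end{theorem}

\begin{proof}
If (ii) fails at a time $b>0$, then (i) fails by Proposition \ref{back}. If (i) fails, Theorem \ref{corr}(i) provides a classical characteristic from $y_0$, which violates (ii). The last assertion follows from (ii) and (G).
\end{proof}

Finally, a semiconcave $u_0$ has a supergradient at every point, so it is differentiable wherever $D^-_{pr}u_0\ne\emptyset$. Under (H$^*$), Theorem \ref{main} thus shows that every generalized characteristic leaving a point of nondifferentiability of such a datum is singular. This is \cite[Theorem 8]{ACS}.

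\begin{thebibliography}{99}

\bibitem{A1} P. Albano, {\em Propagation of singularities for solutions of Hamilton-Jacobi equations}, J. Math. Anal. Appl. 411 (2014), 684--687.

\bibitem{A2} P. Albano, {\em Global propagation of singularities for solutions of Hamilton-Jacobi equations}, J. Math. Anal. Appl. 444 (2016), 1462--1478.

\bibitem{AC} P. Albano, P. Cannarsa, {\em Propagation of singularities for solutions of nonlinear first order partial differential equations}, Arch. Ration. Mech. Anal. 162 (2002), 1--23.

\bibitem{ACCM} P. Albano, P. Cannarsa, W. Cheng, C. Mendico, {\em Long-time behavior of generalized gradient flows of solutions to Hamilton-Jacobi equations}, arXiv:2410.20943.

\bibitem{ACNS} P. Albano, P. Cannarsa, K. T. Nguyen, C. Sinestrari, {\em Singular gradient flow of the distance function and homotopy equivalence}, Math. Ann. 356 (2013), 23--43.

\bibitem{ACS} P. Albano, P. Cannarsa, C. Sinestrari, {\em Generation of singularities from the initial datum for Hamilton-Jacobi equations}, J. Differential Equations 268 (2020), 1412--1426; arXiv:1907.00796.

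\bibitem{B} P. Bernard, {\em The Lax-Oleinik semi-group: a Hamiltonian point of view}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 1131--1177.

\bibitem{CC} P. Cannarsa, W. Cheng, {\em Generalized characteristics and Lax-Oleinik operators: global theory}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1605.07581.

\bibitem{CCHWa} P. Cannarsa, W. Cheng, J. Hong, K. Wang, {\em Variational construction of singular characteristics and propagation of singularities}, arXiv:2409.00961.

\bibitem{CCHWe1} P. Cannarsa, W. Cheng, J. Hong, W. Wei, {\em Global propagation of singularities for magnetic mechanical systems}, arXiv:2509.13433.

\bibitem{CCHWe2} P. Cannarsa, W. Cheng, J. Hong, W. Wei, {\em On the cut locus of Hamilton--Jacobi equations I: structure and propagation via the touching approach}, arXiv:2609.02879.

\bibitem{CFS} P. Cannarsa, H. Frankowska, T. Scarinci, {\em Second-order sensitivity relations and regularity of the value function for Mayer's problem in optimal control}, arXiv:1408.5354.

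\bibitem{CMS} P. Cannarsa, M. Mazzola, C. Sinestrari, {\em Global propagation of singularities for time dependent Hamilton-Jacobi equations}, Discrete Contin. Dyn. Syst. 35 (2015), 4225--4239.

\bibitem{CS} P. Cannarsa, C. Sinestrari, {\em Semiconcave functions, Hamilton-Jacobi equations, and optimal control}, Birkh\"auser, Boston, 2004.

\bibitem{CY} P. Cannarsa, Y. Yu, {\em Singular dynamics for semiconcave functions}, J. Eur. Math. Soc. 11 (2009), 999--1024.

\bibitem{CZ} F. H. Clarke, V. Zeidan, {\em Sufficiency and the Jacobi condition in the calculus of variations}, Canad. J. Math. 38 (1986), 1199--1209.

\bibitem{F} A. F. Filippov, {\em Differential equations with discontinuous righthand sides}, Kluwer, Dordrecht, 1988.

\bibitem{KS} K. Khanin, A. Sobolevski, {\em On dynamics of Lagrangian trajectories for Hamilton-Jacobi equations}, Arch. Ration. Mech. Anal. 219 (2016), 861--885.

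\bibitem{N} M. Nagumo, {\em Eine hinreichende Bedingung f\"ur die Unit\"at der L\"osung von Differentialgleichungen erster Ordnung}, Japan. J. Math. 3 (1926), 107--112.

\bibitem{Y} Y. Yu, {\em A simple proof of the propagation of singularities for solutions of Hamilton-Jacobi equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 5 (2006), 439--444.

\end{thebibliography}

\end{document}
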